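\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Per}{\mathscr P}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Toric periods and the limit of resonance]{Large toric periods on forms of $\mathbf{PGL}_3$ and the exact limit of the resonance method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 11F72}

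\begin{document}

\begin{abstract}
For anisotropic $\Q$-forms of $\mathbf{PGL}_3$, we show that every spectral window of a fixed size at height $t$ contains a Hecke-Maass form whose normalized squared toric period is $\gg(\log\log t)^{\delta}$, with $\delta=6$ for inner forms and $\delta=3$ for outer forms. Michels obtained exponents between $1/2$ and $2$, in generic windows. We prove that our exponents are the exact limit of the resonance method, and that the method gives no growth for simple groups of type other than $A_1$ and $A_2$. We also exhibit a form of $\mathbf{PGL}_3$ over $\Q(\sqrt2)$ whose toric periods have power growth.
\end{abstract}

\maketitle

\section{Introduction}

This article improves the omega result of Michels \cite{Michels} for toric periods on forms of $\mathbf{PGL}_3$. Measured by the Laplacian eigenvalue, the outcome is as follows.

\begin{theorem}\label{thm:simple}
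Let $\bG$ be an anisotropic $\Q$-form of $\mathbf{PGL}_3$ of $\R$-rank $r\geq1$, and let $\bH\subset\bG$ be a maximal torus of $\R$-rank $r$. Put $\delta=6$ if $\bG$ is an inner form and $\delta=3$ if it is an outer form. Let $(f_j)$ be an orthonormal basis of Hecke-Maass forms on a locally symmetric space $X$ associated to $\bG$, with Laplacian eigenvalues $\lambda_j$ and $\bH$-periods $\Per_{\bH}(f_j)$. Then, as $x\to\infty$,
\[
\max_{\lambda_j\leq x}\lambda_j^{r/4}|\Per_{\bH}(f_j)|\gg(\log x)^{(r-1)/2}(\log\log x)^{\delta/2}.
\]
\end{theorem}

The right-hand side in \cite[Theorem 1.1]{Michels} is $(\log\log x)^{1/4+o(1)}$. Our two factors have different origins. The double logarithm is arithmetic and is present in every spectral window (Theorem~\ref{thm:windows}). The single logarithm is archimedean and comes from spectral parameters that are nearly self-dual.

\subsection{Large values of periods}

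Iwaniec and Sarnak \cite{IS} produced large values of Hecke-Maass forms at CM points by weighting two trace formulas with the same Hecke operator and comparing them. The idea is close to Soundararajan's resonance method for $L$-functions \cite{Sound}. On arithmetic surfaces it gives growth $\exp(c\sqrt{\log x/\log\log x})$, both at CM points \cite{Milicevic} and along closed geodesics \cite{MichelsGeod}. On many nonsplit groups it gives power growth of point values \cite{BM}.

Michels \cite{Michels} carried the method over to maximal tori in forms of $\mathbf{PGL}_3$. For squared periods in generic spectral windows he obtained growth $(\log\log t)^{6/[E:\Q]+o(1)}$, where $E$ is the splitting field of $\bH$. This exponent is $2$ or $1$ for inner forms, and $1$ or $1/2$ for outer forms. We know of no later improvement. In the opposite direction, Harris \cite{Harris} bounded the mean square of flat periods on quotients of $\mathrm{SL}_n(\R)$ from above, uniformly in the spectral parameter.

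\subsection{Growth in every spectral window}

The group $\bG(\R)$ is $\mathrm{PU}(2,1)$ when $r=1$ and $\mathrm{PGL}_3(\R)$ when $r=2$. In the second case we identify the space $\fa^*$ of tempered spectral parameters with the real triples of sum zero. Define
\[
\Lambda(\mu)=1\quad(r=1),\qquad \Lambda(\mu)=\log\Big(2+\frac{\|\mu\|}{1+\min_i|\mu_i|}\Big)\quad(r=2).
\]
The spectral parameter $\nu_j\in\fa^*_{\mathbb C}$ of $f_j$ is defined up to the Weyl group, and $\|\nu_j-\nu\|$ refers to the nearest representative.

\begin{theorem}\label{thm:windows}
In the setting of Theorem~\ref{thm:simple} there exists $C>0$ such that, uniformly for all $\nu\in\fa^*$ of sufficiently large norm,
\[
\max_{\|\nu_j-\nu\|\leq C}\|\nu\|^r|\Per_{\bH}(f_j)|^2\gg\Lambda(\nu)(\log\log\|\nu\|)^{\delta}.
\]
\end{theorem}

Compared with \cite[Theorem 1.2]{Michels}, the exponent is three or six times as large, it does not depend on $\bH$, and there is no $o(1)$. Moreover $\nu$ may be singular or self-dual. The function $\Lambda$ is the one in Harris's upper bound for the mean square. It is bounded on closed cones of generic parameters. Theorem~\ref{thm:simple} follows by taking $\|\nu\|$ to be a small multiple of $\sqrt x$, with $\nu$ proportional to $(1,0,-1)$ when $r=2$.

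\subsection{The limit of resonance}

The gain from a Hecke operator $k_f$ is the ratio of the finite parts of the main terms in the two trace formulas. Its best value is
\[
R(V)=\sup_{k_f}\frac{1}{k_f(1)}\int_{\bH(\A_f)}k_f,
\]
where $k_f$ runs through the nonzero positive definite elements of the unramified Hecke algebra whose support has volume at most $V$. The error terms are under control when $V$ is a small power of $\|\nu\|$.

\begin{theorem}\label{thm:limit}
Let $\bG$ be an absolutely almost simple $\Q$-group and $\bH\subset\bG$ a maximal torus.
\begin{enumerate}
\item If $\bG$ and $\bH$ are as in Theorem~\ref{thm:simple}, then $R(V)\asymp(\log\log V)^\delta$ as $V\to\infty$.
\item If $\bG$ is not of type $A_1$ or $A_2$, then $R(V)$ is bounded.
\end{enumerate}
\end{theorem}

For the diagonal torus of $\mathbf{PGL}_n$, $n\geq3$, Michels \cite[\S8.3]{Michels} bounded the gain by an unspecified power of a double logarithm, for amplifiers of bounded degree at each prime. He conjectured that there is no growth when $n\geq4$. The second part proves this conjecture.

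We obtain Theorem~\ref{thm:limit} by diagonalizing the optimization problem. Under the Satake transform, integration over $\bH(\Q_p)$ becomes integration against a density $\mathcal E_p$ with respect to Plancherel measure. Such densities are familiar from \cite{II,SV}. Here $\mathcal E_p=1+n_p\operatorname{Re}(\tr\pi)/p+O(p^{-3/2})$, where $\tr\pi$ is the trace of the Satake parameter and $n_p$ counts the minuscule cocharacters of $\bH$ defined over $\Q_p$. The best amplifier pushes $\tr\pi$ towards $3$. This takes Hecke operators of unbounded degree, and it uses primes at which $\bH$ is not split.

\subsection{The question of maximal growth}

Michels suggests that the maximal growth is a power of $\log\log t$, and tentatively proposes the exponent $12$ for squared periods in generic windows. Over $\Q$ we neither prove nor disprove this, and we prove no upper bounds for individual periods. Theorem~\ref{thm:limit} shows that $12$ cannot be reached by comparing main terms, with amplifiers of any polynomial size.

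The exponent $6$ has a heuristic explanation. For an inner form, the product of the $\mathcal E_p$ agrees to first order with $|L(1,\pi')|^2$, where $\pi'$ is the base change of the automorphic representation to the cubic field defining $\bH$. The expected maximal order of this $L$-value is $(\log\log t)^6$.

Over number fields we can show that double logarithmic growth is not the truth in general.

\begin{theorem}\label{thm:power}
There are an anisotropic form $\bG$ of $\mathbf{PGL}_3$ over $\Q(\sqrt2)$, with archimedean points $\mathrm{PU}(2,1)\times\mathrm{PU}(3)$, and a maximal torus $\bH$ of real rank $1$, with the following property. Every associated locally symmetric space has an orthonormal basis of Hecke-Maass forms such that, for all $\epsilon>0$ and $x\to\infty$,
\[
\max_{\lambda_j\leq x}\lambda_j^{1/4}|\Per_{\bH}(f_j)|\gg_\epsilon x^{1/4-\epsilon}.
\]
\end{theorem}

In rank one all nonzero parameters are generic, so this growth is not caused by the normalization. The proof adapts the distinction argument of Rudnick and Sarnak \cite{RS}; see \cite{GRS} for the relevant periods on $\mathrm U(3)$. Brumley and Marshall \cite{BMtheta} developed that argument for orthogonal groups, and announced an application to geodesic Fourier coefficients on hyperbolic manifolds. Our example needs a rational subgroup $\mathrm U(2)$, which the groups of Theorem~\ref{thm:simple} do not have.

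The archimedean estimates are proved in \S\ref{sec:model} and \S\ref{sec:orbital}. We compare trace formulas in \S\ref{sec:extreme}, treat amplifiers in \S\ref{sec:amplifiers}, and prove Theorem~\ref{thm:power} in \S\ref{sec:power}.

\section{Preliminaries}

Unless we say otherwise, $\bG$ and $\bH$ are as in Theorem~\ref{thm:simple}. Implied constants may depend on $\bG$, $\bH$, $X$ and on fixed compact sets and cutoff functions.

\subsection{Lie groups and spherical functions}

Let $G=\bG(\R)=NAK$ be an Iwasawa decomposition, with projection $H:G\to\fa$, Weyl group $W$, half-sum of positive roots $\rho$, and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $M=Z_K(A)$, with Lie algebra $\mathfrak m$. After conjugating these choices we may assume that $\bH(\R)=MA$. Let $o$ be the base point of $G/K$ and $d$ the distance.

When $r=2$ we identify $G$ with $\mathrm{SL}_3(\R)$ and use its standard decomposition, the pairing $\langle Y,Y'\rangle=\tr(YY')$ and the Hilbert--Schmidt norm. The diagonal part of a symmetric matrix $S$ is written $S_\fa$.

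The spherical function $\varphi_\mu$ satisfies
\begin{equation}\label{eq:HC}
\varphi_\mu(g_1^{-1}g_2)=\int_Ke^{(\rho-i\mu)(H(kg_1))}e^{(\rho+i\mu)(H(kg_2))}\,dk.
\end{equation}
A $W$-invariant Paley--Wiener function $h$ is the transform of the kernel
\begin{equation}\label{eq:inversion}
k_h(g)=\int_{\fa^*}h(\mu)\varphi_{-\mu}(g)\beta(\mu)\,d\mu,
\end{equation}
where $\beta$ is the suitably normalized Plancherel density. This kernel acts on $f_j$ by $h(\nu_j)$, and its support is bounded in terms of the exponential type of $h$. Put $\tilde\beta(\mu)=\prod_{\alpha>0}(1+|\langle\alpha,\mu\rangle|)^{\dim\mathfrak g_\alpha}$. Then $\beta\ll\tilde\beta$, and the integral of $\beta$ over a ball of fixed radius around $\mu$ is $\asymp\tilde\beta(\mu)$. Unitarity gives $\bar\nu_j\in W\nu_j$ and $\|\operatorname{Im}\nu_j\|\leq\|\rho\|$. See \cite[Chapter IV]{Helgason} for these facts.

For $\mu\in\fa^*$ and $g$ in a compact set we have
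\begin{align}
\varphi_\mu(g)&\ll(1+\|\mu\|d(o,go))^{-1/2},\label{eq:BP}\\
\varphi_\mu(g)&\ll(1+\|\mu\|d(o,go))^{-3/2}\qquad\text{if }r=1,\label{eq:Marshall}
\end{align}
by \cite[Theorem 2]{BP} and \cite[Theorem 1.3]{Marshall} respectively.

\subsection{Sublevel sets}

\begin{lemma}\label{lem:sublevel}
Let $\mathcal V$ be a finite-dimensional normed space of real analytic maps from a connected analytic Riemannian manifold to a Euclidean space. For each compact subset $\mathcal B$ of the manifold there is $c\in(0,1]$ such that
\[
\Vol\{x\in\mathcal B:\|u(x)\|\leq\epsilon\}\ll(\epsilon/\|u\|_{\mathcal V})^c\qquad(0\neq u\in\mathcal V,\ \epsilon>0).
\]
\end{lemma}

\begin{proof}
We may assume $\|u\|_{\mathcal V}=1$. At each pair $(u,x)$, some directional derivative of some order $n\geq0$ of a component of $u$ is nonzero. It stays bounded away from zero for nearby pairs. Near such a pair the sublevel set is empty for small $\epsilon$ if $n=0$. If $n\geq1$ it has volume $O(\epsilon^{1/n})$, by the one-variable sublevel estimate \cite[\S2]{CCW} and Fubini. Conclude by compactness.
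\end{proof}

\subsection{Hecke algebras and cocharacters}\label{sec:hecke}

The definitions in this subsection apply to any semisimple $\bG$ with a maximal torus $\bH$. Fix a compact open subgroup $K_f\subset\bG(\A_f)$, and give $K_f$ and $K_f\cap\bH(\A_f)$ volume $1$. With $[\bG]=\bG(\Q)\backslash\bG(\A)$, and similarly for $\bH$, we put $X=[\bG]/KK_f$ and $\Per_\bH(f)=\int_{[\bH]}f$.

Fix an integer $D$ such that $\bG$ and $\bH$ extend to a semisimple group scheme and a maximal torus over $\Z[1/D]$, and such that $K_p=\bG(\Z_p)$ is a direct factor of $K_f$ for $p\nmid D$. Any such $D$ will do. Let $\mathcal H_f$ be the restricted tensor product of the spherical Hecke algebras $\mathcal H_p$, $p\nmid D$, viewed as an algebra of bi-$K_f$-invariant functions. Hecke-Maass forms are joint eigenfunctions of $\mathcal H_f$ and the invariant differential operators. We write $\widehat k_f(f_j)$ for the eigenvalue of $k_f\in\mathcal H_f$.

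Fix a lattice in $\operatorname{Lie}(\bG)$ that agrees with the integral model away from $D$. We say that $g\in\bG(\A_f)$ has \emph{denominator $Q$} if $Q\Ad_g$ is integral at all primes. We say that $k_f$ has denominator $Q$ if every element of its support does.

For a cocharacter $\lambda\in X_*(\bH)$, defined over $\overline\Q$, put
\[
\|\lambda\|=\tfrac12\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|,
\]
the sum running over absolute roots. Let $\Omega=\{\lambda:\|\lambda\|=1\}$. For $p\nmid D$, let $n_p$ be the number of elements of $\Omega$ fixed by a Frobenius at $p$. For forms of $\mathbf{PGL}_3$, the set $\Omega$ consists of the six minuscule cocharacters $\pm e_i\in\Z^3/\Z(1,1,1)$.

\subsection{The Galois action}

We return to the groups of Theorem~\ref{thm:simple}. The Galois group acts on the roots of $\bH$ through a subgroup of $S_3\times\{\pm1\}$. This subgroup lies in the Weyl group $S_3$ exactly when $\bG$ is inner.

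\begin{lemma}\label{lem:galois}
The Galois image contains an element of order $3$, and
\[
\sum_{p\leq y,\ p\nmid D}\frac{3n_p}{p}=\delta\log\log y+O(1)\qquad(y\geq3).
\]
\end{lemma}

\begin{proof}
The group $\bG$ is the projective linear or projective unitary group of a central simple algebra of degree $3$, over $\Q$ or over a quadratic field respectively. Suppose the image is a $2$-group. Then $\bH$, and with it $\bG$ and the algebra, splits over an extension of degree a power of $2$. So the algebra is a matrix algebra. As $\bG$ is anisotropic, it must be the projective unitary group of an anisotropic ternary Hermitian form. This is a rational quadratic form in six variables, and it is indefinite because $G$ is noncompact. That contradicts Meyer's theorem.

An element of order $3$ has two orbits on $\Omega$. They are preserved by $S_3$ and exchanged by the elements outside $S_3$. Hence $\Omega$ consists of $\delta/3$ Galois orbits. Each orbit defines a number field, and contributes to $n_p$ the number of degree one primes above $p$ in that field. The formula follows from Mertens' theorem for number fields.
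\end{proof}

\section{Integrals along the flat}\label{sec:model}

This section evaluates the archimedean main term. Throughout, $\mu\in\fa^*$ and $t=\|\mu\|$ is large. When $r=2$ we define
\[
m(\mu,\xi)=\int_\fa\varphi_\mu(e^Z)e^{-i\xi(Z)}\,dZ\qquad(\xi\in\fa^*).
\]
This function is continuous and bounded, since $|\varphi_\mu|\leq\varphi_0$ and $\varphi_0$ decays exponentially on $A$.

\begin{proposition}\label{prop:model}
If $r=1$, then $\int_{\|Z\|\leq T}\varphi_\mu(e^Z)\,dZ\asymp t^{-1}$ for each fixed $T>0$. If $r=2$, then $m(\mu,0)\asymp t^{-2}\Lambda(\mu)$, and there is $\epsilon_0>0$ such that $m(\mu,\xi)\ll t^{-2}\log t$ for $\|\xi\|\leq\epsilon_0t$.
\end{proposition}

\subsection{An exact formula}

Put $\gamma_s(x)=|\Gamma((s+ix)/2)|^2$, and write $\doteq$ for equality up to a positive absolute constant. The following is a case of the Mellin--Barnes representation of spherical functions \cite{GKL,KK}. We need its dependence on $\mu$, so we derive it from Stade's formulas, which were used in a similar way in \cite{LY}.

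\begin{lemma}\label{lem:exact}
Let $r=2$. Put $c_j=|\mu_j+\xi_3/2|$ for $j\leq3$ and $c_4=|\xi_1-\xi_2|/2$. Then
\[
m(\mu,\xi)\doteq\frac1{\prod_{i<j}\gamma_1(\mu_i-\mu_j)}\int_0^\infty\frac{\prod_{j=1}^4\gamma_{1/2}(\tau+c_j)\gamma_{1/2}(\tau-c_j)}{\gamma_0(2\tau)\gamma_1(2\tau)}\,d\tau.
\]
\end{lemma}

\begin{proof}
Let $n\in\{2,3\}$, and for $\mu\in\R^n$ let $W_\mu$ be the completed spherical Whittaker function on $\mathrm{GL}_n(\R)$. Integration over $N_{n-1}\backslash\mathrm{GL}_{n-1}(\R)$ defines an invariant inner product on its Whittaker model \cite{JS}. For $\sigma\in\R^{n-1}$, Stade's evaluations of the archimedean Rankin--Selberg integrals \cite{Stade1,Stade2} give
\[
\|W_\mu\|^2\doteq\prod_{i<j}\gamma_1(\mu_i-\mu_j),\qquad|\langle W_\mu,W_\sigma\rangle|^2\doteq\prod_{i,l}\gamma_{1/2}(\mu_i-\sigma_l).
\]
Expand the restriction of $W_\mu$ in the $W_\sigma$, by Mellin inversion if $n=2$ and by Kontorovich--Lebedev inversion if $n=3$. The spectral measure is $d\sigma/\prod_{l<l'}\gamma_0(\sigma_l-\sigma_{l'})$. Translation by $g\in\mathrm{GL}_{n-1}(\R)$, followed by projection to $\mathrm O(n-1)$-invariants, multiplies $W_\sigma$ by $\varphi_\sigma(g)$. Parseval's identity therefore gives
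\[
\varphi_\mu\begin{pmatrix}g&\\&1\end{pmatrix}\doteq\int_{\R^{n-1}}\frac{\prod_{i,l}\gamma_{1/2}(\mu_i-\sigma_l)\ \varphi_\sigma(g)}{\prod_{i<j}\gamma_1(\mu_i-\mu_j)\prod_{l<l'}\gamma_0(\sigma_l-\sigma_{l'})}\,d\sigma.
\]
Apply this with $n=3$, and then with $n=2$ to $\varphi_\sigma$, calling the second integration variable $\xi_1$. This writes $\varphi_\mu|_A$ as an absolutely convergent integral of the characters $e^{i\xi}$ with $\xi_1+\xi_2=\sigma_1+\sigma_2$. Substitute $\sigma=(-\xi_3/2+\tau,-\xi_3/2-\tau)$ and use Fourier inversion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}

Let $r=1$. The group $K$ is transitive on the unit sphere $S^3\subset\mathfrak p$. By \eqref{eq:HC}, $\varphi_\mu(e^{Z/t})$ converges to the Fourier transform of the probability measure on this sphere. By \eqref{eq:Marshall} the convergence is dominated on $\|Z\|\leq tT$. So $t$ times the integral tends to $2\pi$ times the density at $0$ of a coordinate on $S^3$, which is positive.

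Let $r=2$, order $\mu_1\geq\mu_2\geq\mu_3$, and write $\langle x\rangle=1+|x|$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
m(\mu,\xi)\asymp\int_0^\infty\frac{\tau^2}{\langle\tau\rangle}\prod_{j=1}^4\big(\langle\tau+c_j\rangle\langle\tau-c_j\rangle\big)^{-1/2}e^{-\pi\Phi(\tau)}\,d\tau,
\end{equation}
where $\Phi(\tau)=\sum_j\max(c_j,\tau)-(\mu_1-\mu_3)-2\tau$. We have $\Phi\geq0$ because $\mu_1-\mu_3\leq c_1+c_3$. In increasing order the $|\mu_i|$ are $a,a',a+a'$, where $a=|\mu_2|$ and $a'\asymp t$.

Suppose $\|\xi\|\leq\epsilon_0t$. The $c_j$ are within $O(\epsilon_0t)$ of $0,a,a',a+a'$, and any three of these four numbers span an interval of length at least $a'$. For small $\epsilon_0$ it follows that at least two of the $c_j$ are $\gg t$, and that for each $\tau$ at least two of the $|\tau-c_j|$ are $\gg t$. The integrand in \eqref{eq:stirling} is thus $\ll t^{-2}\sum_j\langle\tau-c_j\rangle^{-1}$. It is also $\ll\tau^{-3}$ for $\tau\geq10t$. This proves $m(\mu,\xi)\ll t^{-2}\log t$.

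Now let $\xi=0$. Then $\Phi(\tau)=(a-\tau)_++(\tau-a')_++(\tau-a-a')_+$. This vanishes on $[a,a']$ and grows at least linearly away from it, while the product in \eqref{eq:stirling} varies at most polynomially. Hence
\[
m(\mu,0)\asymp\frac1t\int_a^{a'+1}\big(\langle\tau-a\rangle\langle\tau+a\rangle\langle a'-\tau\rangle\langle a+a'-\tau\rangle\big)^{-1/2}d\tau.
\]
Split the interval into two halves of length $\ell=(a'-a+1)/2$, and let $u$ be the distance to the nearest endpoint. Each half contributes
\[
\asymp t^{-3/2}\ell^{-1/2}\int_0^\ell\big(\langle u\rangle\langle u+a\rangle\big)^{-1/2}du.
\]
If $a\leq a'/2$, then $\ell\asymp t$ and this is $\asymp t^{-2}\log(2+t/(1+a))$. If $a>a'/2$, then $\langle u+a\rangle\asymp t$ and it is $\asymp t^{-2}$. In both cases it is $\asymp t^{-2}\Lambda(\mu)$. \qed

\section{Uniform bounds for orbital integrals}\label{sec:orbital}

Fix a nonzero element $Z_0$, in $\fa$ if $r=2$ and in $\mathfrak m$ if $r=1$. For $g\in G$ let $Y=\Ad_g(Z_0)$, with restricted root components $Y_\alpha$, and define
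\[
\Delta(g)=\min_{\alpha>0}\big(\|Y_\alpha\|+\|Y_{-\alpha}\|\big)\quad(r=2),\qquad\Delta(g)=\max_\alpha\|Y_\alpha\|\quad(r=1).
\]
Fix a real-valued $b\in C_c^\infty(\fa)$ and put
\[
J(\mu,g)=\int_{\fa\times\fa}b(Z_1)b(Z_2)\varphi_\mu(e^{-Z_1}ge^{Z_2})\,dZ_1\,dZ_2.
\]

\begin{proposition}\label{prop:orbital}
There is $\eta>0$ such that $J(\mu,g)\ll(1+\|\mu\|)^{-r-\eta}\Delta(g)^{-1}$, uniformly for all $\mu\in\fa^*$ and for $g$ in a compact set.
\end{proposition}

For generic $\mu$, a bound of this kind is \cite[Proposition 5.1]{Michels}, which rests on stationary phase. The critical points degenerate for other $\mu$, and we argue differently. We may assume that $t=\|\mu\|$ is large. We write $\Delta=\Delta(g)$ and note that $\Delta\ll1$.

\subsection{Rank one}

A point at distance $u$ from the geodesic $gAo$ has distance $\gg u+|s|$ from the point of the geodesic at arc length $s$ from its foot. So \eqref{eq:Marshall} gives
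\[
J(\mu,g)\ll t^{-1}\int_{\supp b}\big(1+t\,d(e^Zo,gAo)\big)^{-1/2}dZ.
\]
The Killing field of $Y$ vanishes on $gAo$, because $M$ fixes $Ao$ pointwise. Its length at $e^Zo$ is therefore $\ll d(e^Zo,gAo)$. That length is the norm of the $\mathfrak p$-component of $\Ad_{e^{-Z}}Y$, which is an exponential polynomial in $Z$ with a coefficient of size $\gg\Delta$. By Lemma~\ref{lem:sublevel}, the $Z\in\supp b$ with $d(e^Zo,gAo)\leq t^{-1/2}$ have measure $\ll t^{-c/2}/\Delta$. For the other $Z$ the integrand is at most $t^{-1/4}$. This proves the proposition when $r=1$.

\subsection{Rank two: the phase function}

Write $\mu=t\langle H_0,\cdot\rangle$ with $H_0\in\fa$ of norm $1$. For $k\in K$ and $Z\in\fa$ put
\[
S_k=k^{-1}H_0k,\qquad\phi(Z,k)=\langle H_0,H(ke^Z)\rangle.
\]
Let $\mathcal S$ be the set of the six matrices $\pm(E_{ij}+E_{ji})/\sqrt2$, $i<j$.

\begin{lemma}\label{lem:phase}
Uniformly for unit vectors $S\in\mathfrak p$ and $H_0\in\fa$, for $k\in K$, and for bounded $Z\neq0$,
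\begin{align}
\operatorname{dist}(S,\mathcal S)&\ll\|S_\fa\|+\|[Z,S]\|/\|Z\|,\label{eq:linear}\\
\operatorname{dist}(S_k,\mathcal S)&\ll\|\nabla_Z\phi(Z,k)\|+\|\nabla_k\phi(Z,k)\|/\|Z\|.\label{eq:gradient}
\end{align}
\end{lemma}

\begin{proof}
Write $Z=\operatorname{diag}(z_i)$. At least two of the three differences $|z_i-z_j|$ are $\gg\|Z\|$. So all entries of $S$, except one off-diagonal pair, are bounded by the right-hand side of \eqref{eq:linear}. This gives \eqref{eq:linear}.

Let $ke^Z=na\kappa$ be the Iwasawa decomposition. For $U\in\mathfrak g$ we have
\begin{equation}\label{eq:derivative}
\tfrac{d}{ds}\big|_{s=0}\langle H_0,H(ke^Ze^{sU})\rangle=\langle S_\kappa,U\rangle,
\end{equation}
since $H_0$ pairs to zero with $\mathfrak n$ and $\mathfrak k$. Thus $\nabla_Z\phi=(S_\kappa)_\fa$, and $\|\nabla_k\phi\|$ is the norm of the antisymmetric part of $B=\Ad_{e^Z}S_\kappa$. That part has entries $(S_\kappa)_{ij}\sinh(z_i-z_j)$, so
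\[
\|[Z,S_\kappa]\|+\|B-S_\kappa\|\ll\|\nabla_k\phi\|.
\]
Moreover $\Ad_k(B-S_k)=\Ad_nH_0-H_0$ is strictly upper triangular, so it is controlled by its antisymmetric part. Hence $\|B-S_k\|\ll\|\nabla_k\phi\|$ as well. Now apply \eqref{eq:linear} to $S_\kappa$.
\end{proof}

\begin{lemma}\label{lem:volume}
For $0<\vartheta\leq1$ and $\epsilon>0$, the set of $k\in K$ with $\operatorname{dist}(S_k,\mathcal S)\geq\vartheta$ and $\|(S_k)_\fa\|\leq\epsilon$ has measure $\ll\epsilon^2\vartheta^{-4}$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon/\vartheta$ is small. The differential of $k\mapsto(S_k)_\fa$ has adjoint $Z\mapsto\pm[Z,S_k]$. By \eqref{eq:linear}, both of its singular values are $\gg\vartheta$ at any point of the set. Take a coordinate ball around such a point, of radius a small multiple of $\vartheta$, and slice it by planes orthogonal to the kernel of the differential. Second derivatives are bounded, so on each slice the map multiplies distances by a factor $\gg\vartheta$. The set therefore meets the ball in measure $\ll\vartheta(\epsilon/\vartheta)^2$. It is covered by $O(\vartheta^{-3})$ such balls.
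\end{proof}

\subsection{Rank two: proof of Proposition~\ref{prop:orbital}}

Let $\pi$ be the unitary representation with a unit $K$-fixed vector $v$ whose matrix coefficient is $\varphi_\mu$. For $f\in C_c^\infty(\fa)$ put $v_f=\int f(Z)\pi(e^Z)v\,dZ$, so that $J(\mu,g)=\langle\pi(g)v_b,v_b\rangle$. In the spirit of \cite{NV}, we show that $\pi(g)v_b$ is almost invariant under a short piece of the flow of $Y$, whereas little of $v_b$ is.

\emph{Step 1: a short average.} The quantity $\|v_f\|^2$ is a constant multiple of $\int|\widehat f(-\xi)|^2m(\mu,\xi)\,d\xi$. Suppose that $f$ is supported in a fixed compact set and that its derivatives of order $n$ are $O_n(t^{n/2})$. Then $\widehat f$ is negligible for $\|\xi\|>\epsilon_0t$, and Proposition~\ref{prop:model} gives
\begin{equation}\label{eq:norm}
\|v_f\|^2\ll t^{-2}(\log t)\|f\|_2^2+t^{-10}.
\end{equation}
Fix an even $\psi\in C_c^\infty(\R)$ with $\psi\geq0$ and $\int\psi=1$. Put $\sigma=t^{-9/10}$ and
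\[
\Pi=\int\psi(s)\pi(e^{s\sigma Y})\,ds.
\]
This is a self-adjoint contraction. Since $e^{s\sigma Y}g=ge^{s\sigma Z_0}$, we have $(1-\Pi)\pi(g)v_b=\pi(g)v_f$ with $f=b-\int\psi(s)b(\cdot-s\sigma Z_0)\,ds=O(\sigma)$. Thus $|J(\mu,g)|\leq\|v_b\|(\|\Pi v_b\|+\|v_f\|)$. By \eqref{eq:norm}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|\Pi v_b\|^2\ll t^{-2-\eta'}/\Delta\qquad\text{for some }\eta'>0.
\end{equation}

\emph{Step 2: removing a small set.} For a unit vector $S\in\mathfrak p$ define
\[
u_S(Z)=\langle S,\Ad_{e^{-Z}}Y\rangle=\sum_{i,j}S_{ij}Y_{ij}e^{z_j-z_i}.
\]
If $\|S_\fa\|\leq1/2$, then $|S_{ij}|=|S_{ji}|\gg1$ for some $i\neq j$, so $u_S$ has a coefficient of size $\gg\Delta$. For such $S$, Lemma~\ref{lem:sublevel} gives
\begin{equation}\label{eq:small}
\Vol\{Z\in\supp b:|u_S(Z)|\leq\epsilon\}\ll\epsilon^c/\Delta
\end{equation}
with a fixed $c\in(0,1]$. Fix a smooth $\chi:\R\to[0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
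\[
\vartheta=t^{-c/100},\qquad b'=b\prod_{S\in\mathcal S}\big(1-\chi(u_S/\vartheta)\big).
\]
By \eqref{eq:norm} and \eqref{eq:small}, $\|v_{b-b'}\|^2\ll t^{-2}(\log t)\vartheta^c/\Delta$. So we may replace $b$ by $b'$ in \eqref{eq:goal}.

\emph{Step 3: an oscillatory integral.} By \eqref{eq:HC}, $\|\Pi v_{b'}\|^2=\int b'(Z_1)I(Z_1)\,dZ_1$, where
\begin{align*}
I(Z_1)&=\int_\fa\int_Ke^{it\phi(Z,k)}e^{\rho(H(ke^Z))}b'(Z_1+Z)w(k)\,dk\,dZ,\\
w(k)&=\int(\psi*\psi)(s)\,e^{(\rho-i\mu)(H(k\exp(-s\sigma Y_1)))}\,ds,\qquad Y_1=\Ad_{e^{-Z_1}}Y.
\end{align*}
By \eqref{eq:derivative}, the phase in $w$ is $st^{1/10}u_{S_k}(Z_1)$ plus a function of $(s,k)$ all of whose derivatives are $O(t\sigma^2)=O(1)$. So the derivatives of $w$ of order $n$ are
\[
\ll_{n,l}t^{n/10}\big(1+t^{1/10}|u_{S_k}(Z_1)|\big)^{-l}\qquad\text{for every }l.
\]
At the cost of $O(t^{-10})$ we may therefore multiply $w$ by $\chi(t^{1/20}u_{S_k}(Z_1))$, and the derivative bounds persist. If $b'(Z_1)\neq0$, then $|u_S(Z_1)|\geq\vartheta\geq t^{-1/100}$ for all $S\in\mathcal S$. On the support of the new $w$ we thus have
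\begin{equation}\label{eq:support}
|u_{S_k}(Z_1)|\leq2t^{-1/20},\qquad\operatorname{dist}(S_k,\mathcal S)\gg\vartheta.
\end{equation}

\emph{Step 4: the range $\|Z\|\gg t^{-1/2}$.} Use a smooth dyadic partition of unity in $Z$. On the piece $\|Z\|\asymp R\geq t^{-1/2}$ put $Z=RZ'$. Since $\phi(0,k)=0$, the function $\phi(RZ',k)/R$ has bounded derivatives. Its gradient is $\gg\vartheta$ on the support of the amplitude, by \eqref{eq:gradient} and \eqref{eq:support}. Each integration by parts in $(Z',k)$ gains a factor $\ll(tR)^{-1}\vartheta^{-2}t^{1/10}\leq t^{-1/3}$. These pieces contribute $O(t^{-10})$ in total.

\emph{Step 5: the range $\|Z\|\ll t^{-1/2}$.} Put $Z=t^{-1/2}Z'$. Then $t\phi$ is $t^{1/2}\langle S_k,Z'\rangle$ plus a function with bounded derivatives. The $Z$-integral is therefore
\[
\ll t^{-1}\big(1+t^{1/2}\|(S_k)_\fa\|\big)^{-10}.
\]
The $k$ with $\|(S_k)_\fa\|>1/2$ contribute $O(t^{-6})$. For the others, integrate first over $Z_1$ using \eqref{eq:small} and \eqref{eq:support}, and then over $k$ using Lemma~\ref{lem:volume}. The result is
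\[
\ll t^{-1}\cdot\frac{t^{-c/20}}{\Delta}\cdot t^{-1}\vartheta^{-4}=\frac{t^{-2-c/100}}{\Delta}.
\]
This proves \eqref{eq:goal}. \qed

\section{Large values of toric periods}\label{sec:extreme}

We now prove Theorem~\ref{thm:windows}, given the amplifier of \S\ref{sec:amplifiers}. The comparison of trace formulas follows the plan of \cite{BM,Michels}. The positive constants $B$ and $\eta$ may change from line to line.

\subsection{A Diophantine bound}

We specify the element $Z_0$ of \S\ref{sec:orbital}. If $r=2$, take a nonzero rational element of $\mathfrak h=\operatorname{Lie}(\bH)$. If $r=1$, take a nonzero element of $\mathfrak m$ with algebraic coordinates. This is possible because $\mathfrak m$ is the Lie algebra of a subtorus of $\bH_\R$.

\begin{lemma}\label{lem:dioph}
Let $\gamma\in\bG(\Q)$ have denominator $Q$ and lie in a fixed compact subset of $G$. If $\gamma$ does not normalize $\bH$, then $\Delta(\gamma)\gg Q^{-B}$.
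\end{lemma}

\begin{proof}
By Lemma~\ref{lem:galois}, $\bH$ has no nontrivial proper $\Q$-subtorus. So $\bH\cap\gamma\bH\gamma^{-1}$ is finite, and $Y=\Ad_\gamma Z_0$ does not lie in $\mathfrak h_{\mathbb C}$. Thus some root component of $Y$ is nonzero.

If $r=2$, then $Y$ is rational, so the Galois group permutes its root components. An element of order $3$ permutes the three pairs $\pm\alpha$ cyclically. Hence every pair carries a nonzero component.

The coordinates of these components are fixed linear forms, with algebraic coefficients, in the entries of $\Ad_\gamma$. The entries are bounded elements of $Q^{-1}\Z$. Taking the norm to $\Q$ shows that a nonzero value of such a form is $\gg Q^{-B}$.
\end{proof}

\subsection{Test functions}

Fix a Paley--Wiener function $h_0$ with $h_0\geq0$ on $\fa^*$ and $h_0(0)=1$. For $\nu\in\fa^*$ of large norm $t$, put
\[
h_\nu(\mu)=\sum_{w\in W}h_0(w\mu-\nu).
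\]
The numbers $h_\nu(\nu_j)$ are real, because $\bar\nu_j\in W\nu_j$, and they are $\ll_l(1+\|\nu_j-\nu\|)^{-l}$.

\begin{lemma}\label{lem:test}
Let $h$ be $h_\nu^2$ or $h_\nu^4$. Then $k_h$ is supported in a fixed compact set, and
\begin{gather}
\int_Ak_h\asymp\tilde\beta(\nu)t^{-r}\Lambda(\nu),\label{eq:diag}\\
\int_{\fa\times\fa}b(Z_1)b(Z_2)k_h(e^{-Z_1}ge^{Z_2})\,dZ_1\,dZ_2\ll\tilde\beta(\nu)t^{-r-\eta}\Delta(g)^{-1},\label{eq:offdiag}\\
k_h(g)\ll\tilde\beta(\nu)(1+t\,d(o,go))^{-1/2}.\label{eq:pointwise}
\end{gather}
\end{lemma}

\begin{proof}
Insert Proposition~\ref{prop:model}, Proposition~\ref{prop:orbital} and \eqref{eq:BP} into \eqref{eq:inversion}. Bounded $\mu$ contribute a negligible amount. The functions $\tilde\beta(\mu)$, $\Lambda(\mu)$ and $1+\|\mu\|$ are $W$-invariant, and they differ from their values at $\nu$ by factors at most polynomial in $1+\|\mu-\nu\|$. The upper bounds follow from the rapid decay of $h_0$. For the lower bound in \eqref{eq:diag}, use that $h\geq0$ on $\fa^*$ and that $h\gg1$ on a ball of fixed radius around $\nu$.
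\end{proof}

\subsection{The two trace formulas}

Call $k_f\in\mathcal H_f$ an \emph{amplifier} if $k_f=\omega*\omega^*$ for some nonzero $\omega\in\mathcal H_f$ with nonnegative values. Then $\widehat k_f(f_j)\geq0$ and $0\leq k_f\leq k_f(1)$. Let $\mathbf N$ be the normalizer of $\bH$, and define
\[
\mathcal I(k_f)=\sum_{\gamma\in\mathbf N(\Q)/\bH(\Q)}\int_{\bH(\A_f)}k_f(\gamma x)\,dx\ \geq\int_{\bH(\A_f)}k_f\ \geq k_f(1).
\]

\begin{proposition}\label{prop:traces}
Let $k_f$ be an amplifier with denominator $Q$, and let $h$ be $h_\nu^2$ or $h_\nu^4$. Then
\begin{align}
\sum_jh(\nu_j)\widehat k_f(f_j)|\Per_\bH(f_j)|^2&=\Vol([\bH])\,\mathcal I(k_f)\int_Ak_h\notag\\
&\qquad+O\big(\tilde\beta(\nu)t^{-r-\eta}Q^Bk_f(1)\big),\label{eq:relative}\\
\sum_jh(\nu_j)\widehat k_f(f_j)&\ll\tilde\beta(\nu)k_f(1)\big(1+t^{-\eta}Q^B\big).\label{eq:trace}
\end{align}
\end{proposition}

\begin{proof}
With $k=k_h\otimes k_f$, the pre-trace formula reads
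\[
\sum_jh(\nu_j)\widehat k_f(f_j)f_j(x)\overline{f_j(x')}=\sum_{\gamma\in\bG(\Q)}k(x^{-1}\gamma x').
\]
Suppose that $x,x'$ range over a fixed compact subset of $\bG(\A)$. Then every contributing $\gamma$ lies in a fixed compact subset of $G$ and has denominator $Q_0Q$, with $Q_0$ fixed. There are $O(Q^{64})$ such $\gamma$.

Integrate over $[\bH]^2$. The terms with $\gamma\in\mathbf N(\Q)$ unfold to the main term of \eqref{eq:relative}, since $\mathbf N(\R)\subset N_K(A)A$ and $k_h$ is bi-$K$-invariant. For the other terms we use a partition of unity, as in \cite[Lemma 7.1]{Michels}. The torus $\bH$ has finite class number, and $\bH(\Q)\cap K_f$ projects with finite kernel to a lattice in $A$. So there are $b\in C_c^\infty(\fa)$ and the indicator function $b_f$ of a compact open subset of $\bH(\A_f)$ such that the $\bH(\Q)$-translates of $me^Zx_f\mapsto b(Z)b_f(x_f)$ sum to $1$. After unfolding, each $\gamma\notin\mathbf N(\Q)$ contributes the integral \eqref{eq:offdiag} with $g=\gamma$, times a finite adelic integral that is $O(k_f(1))$. Lemma~\ref{lem:dioph} now gives \eqref{eq:relative}.

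For \eqref{eq:trace}, put $x=x'$ and integrate over a compact set that covers $[\bG]$. The identity contributes $O(\tilde\beta(\nu)k_f(1))$. Let $\gamma\neq1$, and for $z\in G/K$ let $\theta_z$ be the Cartan involution of $\mathfrak g$ at $z$. On compact sets,
\[
\|[\Ad_\gamma,\theta_z]\|=\|(\theta_{\gamma z}-\theta_z)\Ad_\gamma\|\ll d(z,\gamma z).
\]
The linear map sending $T\in\operatorname{End}(\mathfrak g)$ to the function $z\mapsto[T,\theta_z]$ has the scalars as its kernel. Indeed, the products $\theta_z\theta_o$ generate $\Ad(G)$, which acts absolutely irreducibly. Now $\Ad_\gamma$ is not scalar, so its distance to the scalars is $\gg1/Q$. By Lemma~\ref{lem:sublevel}, the $z$ in a compact set with $d(z,\gamma z)\leq t^{-1/2}$ have measure $\ll Qt^{-c/2}$. By \eqref{eq:pointwise}, $\gamma$ contributes $\ll\tilde\beta(\nu)k_f(1)(t^{-1/4}+Qt^{-c/2})$. Summing over $\gamma$ gives \eqref{eq:trace}.
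\end{proof}

\subsection{Amplification}

The next proposition is proved in \S\ref{sec:lower}.

\begin{proposition}\label{prop:amplifier}
For every large integer $y$ there is an amplifier $k_f$, with denominator $e^{O(y^2)}$ and support of volume $e^{O(y^2)}$, such that
\[
\int_{\bH(\A_f)}k_f\gg(\log y)^\delta\,k_f(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Take this $k_f$, with $y$ the integer part of a small multiple of $\sqrt{\log t}$. Then $Q^B\leq t^{\eta/2}$ in Proposition~\ref{prop:traces}. By \eqref{eq:diag} there is a fixed $\epsilon>0$ such that $h=h_\nu^4-\epsilon h_\nu^2$ satisfies $\int_Ak_h\gg\tilde\beta(\nu)t^{-r}\Lambda(\nu)$. Since $\mathcal I(k_f)\geq k_f(1)$, the main term in \eqref{eq:relative} dominates, and
\[
\sum_jh(\nu_j)\widehat k_f(f_j)|\Per_\bH(f_j)|^2\gg\tilde\beta(\nu)t^{-r}\Lambda(\nu)(\log\log t)^\delta k_f(1).
\]
Choose $C$ so large that $h_\nu(\nu_j)^2\leq\epsilon$ whenever $\|\nu_j-\nu\|>C$. For these $j$ we have $h(\nu_j)\leq0$, so the inequality survives when we drop them. For the remaining $j$ we have $h(\nu_j)\ll h_\nu(\nu_j)^2$. By \eqref{eq:trace}, their sum is
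\[
\ll\tilde\beta(\nu)k_f(1)\max_{\|\nu_j-\nu\|\leq C}|\Per_\bH(f_j)|^2.
\]
Comparing the two bounds proves the theorem.
\end{proof}

\section{Optimal amplifiers}\label{sec:amplifiers}

In this section $\bG$ and $\bH$ are as in either part of Theorem~\ref{thm:limit}, and $p\nmid D$.

\subsection{The local density}

Let $m_p$ be the Plancherel probability measure on the tempered spherical dual of $\bG(\Q_p)$, and let $\varphi_\pi$ be the spherical function of $\pi$. The map $\lambda\mapsto\lambda(p)$ identifies the Frobenius-fixed cocharacters with $\bH(\Q_p)/\bH(\Z_p)$. Define
\[
\mathcal E_p(\pi)=\int_{\bH(\Q_p)}\varphi_\pi=\sum_{\lambda\text{ fixed}}\varphi_\pi(\lambda(p)).
\]
The terms $\lambda$ and $-\lambda$ are conjugate, so $\mathcal E_p$ is real.

\begin{lemma}\label{lem:density}
The sum converges absolutely and uniformly. For $k\in\mathcal H_p$ we have
\begin{equation}\label{eq:plancherel}
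k(1)=\int\widehat k\,dm_p,\qquad\int_{\bH(\Q_p)}k=\int\widehat k\,\mathcal E_p\,dm_p,
\end{equation}
and in particular $\int\mathcal E_p\,dm_p=1$. If $n_p>0$, then $\bG_{\Q_p}\cong\mathbf{PGL}_3$. Uniformly in $p$ and $\pi$,
\begin{equation}\label{eq:density}
\mathcal E_p(\pi)=1+\frac{n_p}{p}\operatorname{Re}(\tr\pi)+O(p^{-3/2}),
\end{equation}
where $\tr\pi$ is the trace of the Satake parameter in $\mathrm{SU}(3)$, and the middle term is omitted when $n_p=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Xi}
\varphi_\pi(\lambda(p))\ll(\sqrt2/p)^{\|\lambda\|}
\end{equation}
uniformly in $p$. Conjugating by $K_p$, we may assume that $\lambda$ is a dominant cocharacter of a maximal split torus. The value $\varphi_\chi(\lambda(p))$ is a Weyl-invariant Laurent polynomial in the unramified character $\chi$, with nonnegative coefficients. So $|\varphi_\pi|\leq\varphi_1\leq\varphi_\chi$ for every positive real $\chi$, the second inequality by that of arithmetic and geometric means.

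For regular $\chi$, Macdonald's formula \cite[Theorem 4.2]{Casselman} states that
\[
\varphi_\chi(\lambda(p))=Q_p^{-1}p^{-\|\lambda\|}\sum_w\mathbf c(w\chi)\,(w\chi)(\lambda(p)),\qquad Q_p\geq1.
\]
Choose $\chi(\lambda(p))=2^{\langle\rho,\lambda\rangle/2}$, where $\rho$ now denotes the half-sum of the positive absolute roots. Then $(w\chi)(\lambda(p))\leq2^{\|\lambda\|/2}$. Each $\mathbf c(w\chi)$ is a product of boundedly many fractions, with bounded numerators and with denominators $1-2^{l/2}$ for nonzero integers $l$. This proves \eqref{eq:Xi}, and with it the convergence. Integrating the inversion formula $k(g)=\int\widehat k(\pi)\overline{\varphi_\pi(g)}\,dm_p$ gives \eqref{eq:plancherel}.

For $\lambda\neq0$, the integer $2\|\lambda\|$ is at least the number of positive roots that do not vanish on $\lambda$. In an irreducible root system these roots span, and in rank two they include all positive roots but at most one. So $\|\lambda\|\geq3/2$ outside types $A_1$ and $A_2$, and $\|\lambda\|\geq1$ in type $A_2$. By \eqref{eq:Xi}, the terms with $\|\lambda\|\geq3/2$ sum to $O(p^{-3/2})$.

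Finally, let $n_p>0$, so that $\bG$ is a form of $\mathbf{PGL}_3$. Frobenius fixes a minuscule cocharacter and hence acts through the Weyl group. The quasi-split group $\bG_{\Q_p}$ is then inner, and therefore split. Let $T_p$ be the indicator function of $K_p\operatorname{diag}(p,1,1)K_p$. It has degree $p^2+p+1$, and $T_p+T_p^*$ has transform $2p\operatorname{Re}(\tr\pi)$. Each of the $n_p/2$ fixed pairs $\pm\lambda$ in $\Omega$ thus contributes $2p\operatorname{Re}(\tr\pi)/(p^2+p+1)$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:amplifier}]
For each $p\leq y$ with $n_p>0$, let $k_p$ be the convolution power $(T_p+T_p^*)^{2y}$, and let $k_f$ be the product of these $k_p$. It is an amplifier with denominator $\prod_{p\leq y}p^{2y}$. Its support has volume at most $\prod_{p\leq y}(2p^2+2p+2)^{2y}$. Both quantities are $e^{O(y^2)}$ by Chebyshev's estimate.

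Put $x=\operatorname{Re}(\tr\pi)\in[-3/2,3]$, so that $\widehat k_p$ is proportional to $x^{2y}$. In terms of the Satake parameters $z_1,z_2,z_3$, the measure $m_p$ has density proportional to
\[
\prod_{i\neq j}\frac{1-z_i/z_j}{1-p^{-1}z_i/z_j}.
\]
It is thus comparable, uniformly in $p$, to the image of Haar measure on the $8$-dimensional group $\mathrm{SU}(3)$. It follows that $m_p\{x\geq3-1/y\}\gg y^{-4}$, and so $\int x^{2y}dm_p\gg9^yy^{-4}$. The region $x\leq3-y^{-1/2}$ contributes at most $9^ye^{-2\sqrt y/3}$ to this integral. Hence
\[
\frac{\int x^{2y+1}dm_p}{\int x^{2y}dm_p}=3+O(y^{-1/2}).
\]
Lemma~\ref{lem:density} now gives
\[
\frac1{k_p(1)}\int_{\bH(\Q_p)}k_p=1+\frac{3n_p}p+O\big(p^{-1}y^{-1/2}+p^{-3/2}\big).
\]
The left-hand side is at least $1$, since $k_p\geq0$, and the error terms have bounded sum over $p\leq y$. By Lemma~\ref{lem:galois} the product is $\asymp(\log y)^\delta$.
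\end{proof}

\subsection{Upper bounds}

We bound the gain by a high moment of a random Euler product, as is done for $\zeta(1+it)$ in \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The lower bound in (1) is Proposition~\ref{prop:amplifier} with $y$ a small multiple of $\sqrt{\log V}$.

For the upper bounds, let $k_f$ be positive definite, with $k_f(1)=1$ and support of volume at most $V$. Let $m$ and $\mathcal E$ be the products of the $m_p$ and the $\mathcal E_p$ over the finitely many primes involved in $k_f$. Since $|k_f|\leq1$, we have $0\leq\widehat k_f\leq V$ on the tempered dual. By \eqref{eq:plancherel}, $\widehat k_f\,dm$ is a probability measure and
\[
\int_{\bH(\A_f)}k_f=\int\mathcal E\,\widehat k_f\,dm.
\]
In case (2) all $n_p$ vanish. Then $\mathcal E\ll1$ by \eqref{eq:density}, and we are done.

In case (1) put $q=\log V$, which we may assume to be large. By H\"older's inequality,
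\[
\int\mathcal E\,\widehat k_f\,dm\leq\Big(\int|\mathcal E|^q\,\widehat k_f\,dm\Big)^{1/q}\leq V^{1/q}\prod_p\|\mathcal E_p\|_{L^q(m_p)},
\]
and $V^{1/q}=e$. For $p\leq q$ we use $|\mathcal E_p|\leq1+3n_p/p+O(p^{-3/2})$. By Lemma~\ref{lem:galois}, these primes contribute $\ll(\log q)^\delta$. For $p>q$, the function $\mathcal E_p-1$ is $O(1/p)$ and has mean zero. So $\int|\mathcal E_p|^q\,dm_p=1+O(q^2/p^2)$, and $\|\mathcal E_p\|_{L^q}\leq\exp(O(q/p^2))$. These primes contribute $O(1)$.
\end{proof}

\begin{remark}
For $\mathbf{PGL}_n$, every nonzero cocharacter has $\|\lambda\|\geq(n-1)/2$. So \eqref{eq:Xi}, \eqref{eq:plancherel} and the Cauchy--Schwarz inequality give
\[
\int_{\bH(\Q_p)}k_1*k_2^*-\langle k_1,k_2\rangle\ll_np^{-(n-1)/2}\|k_1\|_2\|k_2\|_2
\]
for all $k_1,k_2\in\mathcal H_p$. For $n\geq4$ this contains the local bound with saving $p^{-3/2}$ that is predicted in \cite[\S8.3]{Michels}.
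\end{remark}

\section{Power growth over a real quadratic field}\label{sec:power}

In this section we prove Theorem~\ref{thm:power}. Groups and adeles are now over $F=\Q(\sqrt2)$. Hecke-Maass forms are eigenfunctions of the Laplacian and of the Hecke algebras outside a fixed finite set of places.

\subsection{The example}

Equip $\mathsf V=F(i)^3$ with the Hermitian form
\[
(z,z)=z_1\bar z_1+z_2\bar z_2-\sqrt2\,z_3\bar z_3.
\]
It has signature $(2,1)$ at the first real place and is definite at the second, so it is anisotropic. Let $\mathbf U$ be its unitary group and $\bG$ the adjoint group. Since $\dim\mathsf V$ is odd, $\mathbf U\to\bG$ is surjective on local points. We view functions on $X$ as functions on $[\mathbf U]$. As base point $o$ of the complex hyperbolic plane we take the line spanned by $e_3$.

The special orthogonal group of $z_2^2-\sqrt2z_3^2$ acts on $\mathsf V$ with three distinct characters. Its centralizer $\bH$ in $\bG$ is therefore a maximal torus. At the first real place, the orbit of $o$ under $\bH$ is a geodesic. Thus $\Per_\bH$ is a positive measure on $X$ that dominates a multiple of arc length on a geodesic through the image of $o$.

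Let $\mathbf J\subset\mathbf U$ be the stabilizer of $e_3$. Its archimedean points are compact and fix $o$. So $\Per_{\mathbf J}(f)=\int_{[\mathbf J]}f$ is a finite positive combination of point masses, one of which lies at the image of $o$.

\subsection{Distinction}

\begin{lemma}\label{lem:distinction}
There is an orthonormal basis $(f_j)$ of Hecke-Maass forms such that
\[
\#\{j:\lambda_j\leq y,\ \Per_{\mathbf J}(f_j)\neq0\}\ll y\log y\qquad(y\geq2).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the Weil representation of the dual pair $\mathbf U\times\mathrm U(1,1)$ on Schwartz--Bruhat functions on $\mathsf V(\A)$, normalized so that $\mathbf U$ acts linearly. Let $K'\subset\mathbf U(\A_f)$ be a compact open subgroup that maps into $K_f$. The orbit $K'e_3$ is compact and open in the finite adelic points of the quadric $(z,z)=-\sqrt2$. Choose a $K'$-invariant Schwartz--Bruhat function $\phi_f$ whose restriction to the quadric is the indicator function of this orbit. Let $\phi_\infty$ be the Gaussian attached to $o$, put $\phi=\phi_\infty\phi_f$, and define
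\[
\Theta f(g')=\int_{[\mathbf U]}f(g)\sum_{z\in\mathsf V}(\omega(g')\phi)(g^{-1}z)\,dg.
\]
We use the following standard properties of this lift; see \cite{Howe}, and \cite[Chapter 5]{MVW} for the last one.
\begin{itemize}
\item $\Theta f$ has fixed level and fixed archimedean central character. It has weight $(1,3)$ and is holomorphic at the second real place.
\item $\Theta$ intertwines the Laplacian on $X$ with a nonconstant affine function of the Laplacian $\Delta_1$ at the first real place.
\item At almost all finite places, each spherical Hecke operator $T$ satisfies $\Theta T=T'\Theta$ for some Hecke operator $T'$ on $\mathrm U(1,1)$.
\end{itemize}
Inside each Laplace eigenspace, $\ker\Theta$ and its orthogonal complement are therefore Hecke-stable. Choose $(f_j)$ compatible with these decompositions.

\emph{The period vanishes on the kernel.} By Witt's theorem, the Fourier coefficient of $\Theta f_j$ of index $-\sqrt2$ unfolds to
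\[
\int_{\mathbf J(\A)\backslash\mathbf U(\A)}(\omega(g')\phi)(g^{-1}e_3)\,\Per_{\mathbf J}\big(f_j(\cdot\,g)\big)\,dg.
\]
Take $g'$ to be real diagonal at the first real place and trivial elsewhere. By the choice of $\phi_f$, and after averaging over the stabilizer of $o$, the coefficient is a nonzero multiple of
\[
\Per_{\mathbf J}(f_j)\int_{\mathrm U(2,1)}e^{-s\|g^{-1}e_3\|^2}\varphi_{\nu_j}(g)\,dg.
\]
Here $s>0$ is arbitrary, and $\|\cdot\|$ is the majorant at $o$. As $\|g^{-1}e_3\|$ is an increasing function of $d(o,go)$, the integral is the Laplace transform of a nonzero function. It does not vanish for all $s$. So $\Theta f_j=0$ implies $\Per_{\mathbf J}(f_j)=0$.

\emph{The image is small.} Since $\mathsf V$ is anisotropic, the constant term of $\Theta f_j$ is a multiple of $\int_{[\mathbf U]}f_j$, which is zero when $\lambda_j>0$. The nonzero $\Theta f_j$ are linearly independent. Each is determined by a fixed finite number of classical forms on Hilbert modular surfaces. It remains to show, on one such surface, that $\dim\mathcal C_y\ll y\log y$. Here $\mathcal C_y$ is spanned by the cusp forms of weight $(1,3)$ that are holomorphic in $\tau_2$ and have $\Delta_1$-eigenvalue at most $y$.

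Write $Y=\operatorname{Im}\tau_1\operatorname{Im}\tau_2$ for the height in a cusp, and put $Y=1$ on the compact part. The height has distribution $\asymp dY/Y^2$ in a cusp. At height $Y$ the closed unipotent orbits have diameter $O(Y^{-1/2})$, and a unit ball covers its image $O(Y)$ times.

Let $\Psi\in\mathcal C_y$, normalized so that $|\Psi|$ is invariant. It has mean zero on the unipotent orbits, and $\|\nabla\Psi\|_2^2\ll y\|\Psi\|_2^2$. By the Poincar\'e inequality, at least half of its $L^2$-mass lies at height at most $C_1y$, for a fixed $C_1$. The Sobolev inequality in $\tau_1$ at scale $y^{-1/2}$ and the mean value inequality in $\tau_2$ give
\[
|\Psi(\tau)|^2\ll\int_{d(\tau,\cdot)\leq1}\big(y|\Psi|^2+y^{-1}|\Delta_1\Psi|^2\big)\ll yY\|\Psi\|_2^2.
\]
So an orthonormal basis $(\Psi_i)$ of $\mathcal C_y$ satisfies $\sum_i|\Psi_i(\tau)|^2\ll yY$. Integrating over $Y\leq C_1y$ gives $\dim\mathcal C_y\ll y\log y$.
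\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

The heat kernel of $X$ at time $s\leq1$ is nonnegative, and it is $\gg s^{-2}$ at distance at most $\sqrt s$. Integrating it against $\Per_\bH\otimes\Per_{\mathbf J}$ gives
\[
\sum_je^{-s\lambda_j}\Per_\bH(f_j)\overline{\Per_{\mathbf J}(f_j)}\gg s^{-3/2}.
\]
The upper bound $O(s^{-2})$ for the heat kernel gives $\sum_{\lambda_j\leq y}|f_j(z)|^2\ll y^2$, uniformly for $z\in X$ and $y\geq1$. The same bound then holds for both periods.

Take $s=x^{\epsilon-1}$ and the basis of Lemma~\ref{lem:distinction}. The terms with $\lambda_j\leq1$ or $\lambda_j>x$ contribute $O(1)$. Let $\mathcal M$ be the maximum in the theorem. We apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:distinction} on each dyadic range $y/2<\lambda_j\leq y$, and obtain
\[
x^{3(1-\epsilon)/2}\ll\mathcal M\sum_{\substack{2\leq y\leq2x\\ y\text{ dyadic}}}y^{-1/4}(y\log y)^{1/2}\,y\ll\mathcal M\,x^{5/4}(\log x)^{1/2}.
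\]
Hence $\mathcal M\gg_\epsilon x^{1/4-2\epsilon}$. \qed

\end{document}
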